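\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Name}{\mathsf{Datalog}^\circ}
\newcommand{\abs}{\mathrel{\lhd}}

\title{A Short Proof of the Optimal Convergence of\\ Iterative Methods for Datalogo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evaluating a $\Name$ program amounts to iterating a polynomial map over a semiring until
its value stops changing. Frisk, Im, Koutris, Moseley, Ngo, Pruhs and Zhao recently showed
that, over a commutative $p$-stable semiring, a program with $n$ output tuples needs at most
$(2p+2)n$ iterations, and a linear program at most $(2p+1)n$. Their proof designs and
analyzes two rewriting processes, one on walks and one on derivation trees.

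We give a short, self-contained proof of both bounds, with the same constants. Each process
is replaced by one extremal choice. For linear programs we take a counterexample with the
fewest distinct cycles, and then the fewest cycles. For general programs we rearrange a
derivation tree to be as tall as possible, after which induction on $n$ and one application
of the linear bound suffice.
\end{abstract}

\section{Introduction}

\subsection{$\Name$ and polynomial equations over a semiring}

Many recursive queries aggregate as they recurse. The language $\Name$ of Abo Khamis et
al.~\cite{KNPSW} expresses such queries by giving each tuple a value in a semiring. For
instance, the rule
\[
  R(X) \;\text{:-}\; B(X) \oplus \bigoplus_Y E(X,Y)\otimes R(Y)
\]
computes which vertices can reach the set $B$ when $(\oplus,\otimes)=(\vee,\wedge)$, and
their distances to $B$ when $(\oplus,\otimes)=(\min,+)$.

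Grounding a program on its input gives a system $\bm x=\bm f(\bm x)$ of polynomial
equations, with one variable for each of the $n$ output (IDB) tuples. Iterative evaluation
computes $\bm 0,\bm f(\bm 0),\bm f^2(\bm 0),\dots$, and it \emph{converges in $q$
iterations} if $\bm f^{q}(\bm 0)=\bm f^{q+1}(\bm 0)$. The question is how large $q$ has to
be when the semiring is \emph{$p$-stable}, that is, when
$1\oplus u\oplus\dots\oplus u^{p}=1\oplus u\oplus\dots\oplus u^{p+1}$ for every element $u$.

\subsection{Previous Results}

Abo Khamis et al.~\cite{KNPSW} gave upper bounds that are exponential in $n$ when $p>0$, and
a lower bound of $(p+1)n-1$. Im, Moseley, Ngo and Pruhs improved the upper bound to
$O((p+1)n^3)$ for linear programs~\cite{IMNP1}, and to a polynomial in $p$, $n$ and the input
size for general programs~\cite{IMNP2}. Frisk et al.~\cite{Frisk} then came within a factor
of about two of the lower bound.

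\begin{theorem}[\cite{Frisk}]\label{thm:linear}
Over a commutative $p$-stable semiring, iterative evaluation of a linear $\Name$ program
with $n$ IDB tuples converges in $(2p+1)n$ iterations.
\end{theorem}

\begin{theorem}[\cite{Frisk}]\label{thm:general}
Over a commutative $p$-stable semiring, iterative evaluation of an arbitrary $\Name$ program
with $n$ IDB tuples converges in $(2p+2)n$ iterations.
\end{theorem}

Theirs is the only earlier proof we know of. For Theorem~\ref{thm:linear} it arranges the
cycles of a walk in a tree, partitions the vertices into levels, and runs a three-case
replacement process that terminates by a lexicographic argument on level sizes. For
Theorem~\ref{thm:general} it decomposes a derivation tree into a tree of paths, brings that
tree into a canonical form, and runs the linear process on one path after another. It must
then show that several structural invariants survive the resulting duplication of subtrees.

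\subsection{Our Contributions}

We prove Theorems~\ref{thm:linear} and~\ref{thm:general} without these hierarchies and
processes, and without assuming any earlier result on stable semirings.

Our \textbf{first contribution} is a minimal-counterexample proof of
Theorem~\ref{thm:linear}. Split a walk into a path and cycles. Minimizing the number of
distinct pieces leaves at most $p+1$ distinct pieces through each vertex. Minimizing next
the total number of pieces leaves at most $p$ repeated copies through each vertex. These add
up to $2p+1$.

Our \textbf{second contribution} is a reduction that uses only the statement of the linear
bound for matrices. Rearrange a derivation tree to be as tall as possible, and suppose that
$k$ variables occur on a longest path. We show that none of them is recursive in the rules
used off that path. By induction those rules converge in $(2p+2)(n-k)+k$ iterations. The
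path is a walk in a linear system on $k$ variables, which costs $(2p+1)k$ more. These add up
to $(2p+2)n$.

Several ingredients are borrowed, and are reproved below. From~\cite{Frisk} we take the key
idea of applying stability to a \emph{sum} of closed walks at one vertex, the algebra of
Lemma~\ref{lem:absorb} (their Squeeze and Parallel Absorption Lemmas; see
also~\cite{KNPSW}), and the idea of reaching the linear case by pushing wedges onto a path.
Decomposing a walk and deleting spare copies of a cycle appears in~\cite{IMNP1}. Moving
parts of a derivation tree between equal labels is a standard device around Parikh's
theorem~\cite{Parikh,Esparza,EGKL}. Lemma~\ref{lem:newton} rests on the Taylor inequality
behind Newton's method over semirings~\cite{HK,EKL10}. For some classes of idempotent
semirings, derivation trees were used to reduce a polynomial system to a linear one
in~\cite{EKL11}.

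\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:absorb} contains the algebra we
need. Sections~\ref{sec:linear} and~\ref{sec:general} prove Theorems~\ref{thm:linear}
and~\ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semirings}

Throughout, $S$ is a commutative $p$-stable semiring, whose operations we now write as
ordinary sums and products. Addition need not be idempotent. For an element or a square
matrix $u$, put $u^{(k)}=1+u+\dots+u^k$. Stability says that $u^{(p)}=u^{(p+1)}$ for all
$u\in S$.

Write $a\le b$ if $a+c=b$ for some $c\in S$. This relation is reflexive and transitive, is
preserved by sums and products, and satisfies $0\le a$ for all $a$. Polynomial maps are
therefore monotone, and $\bm 0\le\bm f(\bm 0)\le\bm f^2(\bm 0)\le\cdots$. We say that $b$
\emph{absorbs} $a$, written $a\abs b$, if $b+a=b$. Absorption is preserved when both sides
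are multiplied by the same element, and an element that absorbs each term of a finite sum
absorbs the sum. Both relations apply entrywise to vectors and matrices.

\subsection{Polynomial Systems and Derivation Trees}

A \emph{system} $\bm f$ consists of polynomials $f_1,\dots,f_n$ over $S$ in $x_1,\dots,x_n$.
We identify a variable with its index. (Ground atoms whose value stays $0$ are dropped from a
grounding, along with the monomials containing them, so that $n$ is the output size.) Each
monomial $c\,x_{w_1}\cdots x_{w_d}$ of $f_v$ is a \emph{rule} with \emph{head} $v$ and
\emph{coefficient} $c$. We allow $d=0$, and a monomial listed twice counts as two rules. A
\emph{subsystem} keeps all the variables and some of the rules. The \emph{dependency graph}
of a system has an edge $v\to w$ whenever $x_w$ occurs in a rule with head $v$. A variable is
\emph{recursive} in the system if it lies on a cycle of this graph, possibly a self-loop.

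A \emph{derivation tree} is a finite ordered tree with a rule at each node. The \emph{label}
of a node is the head of its rule, and a node with rule $c\,x_{w_1}\cdots x_{w_d}$ has $d$
children, labeled $w_1,\dots,w_d$. The \emph{yield} $Z(T)$ is the product of the coefficients
at all nodes of $T$. The \emph{height} is the number of nodes on a longest root-to-leaf path.
Distributivity and induction on $q$ give the familiar expansion
\begin{equation}\label{eq:trees}
  \bm f^q(\bm 0)_s=\sum_{\substack{T\text{ with root label }s\\ \text{and height at most }q}} Z(T).
\end{equation}

\section{Absorption}\label{sec:absorb}

Stability enters the proofs only through the next lemma.

\begin{lemma}[Absorption]\label{lem:absorb}\leavevmode
\begin{enumerate}
\item[(a)] The relation $\le$ is antisymmetric.
\item[(b)] If $a'\le a\abs b\le b'$, then $a'\abs b'$.
\item[(c)] If $k>p$ and $a_1,\dots,a_k\le\sigma$, then $a_1\cdots a_k\abs\sigma^{(p)}$.
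\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y=x+a$ and $x=y+c$. Then $x=x+a+c$, and so $x=x+(p+1)a+(p+1)c$. Stability of $1$
gives $(p+1)a=(p+2)a$. Hence $x=x+a=y$.

(b) Write $b'=b+c$. Then $b'\le b'+a'\le b+a+c=b'$, and (a) applies.

(c) From $\sigma^{(j+1)}=1+\sigma\sigma^{(j)}$ we get $\sigma^{(j)}=\sigma^{(p)}$ for all
$j\ge p$. Thus $\sigma^{(p)}+\sigma^k=\sigma^{(k-1)}+\sigma^k=\sigma^{(p)}$. Now apply (b) to
$a_1\cdots a_k\le\sigma^k\abs\sigma^{(p)}$.
\end{proof}

\section{Upper Bounds for Linear Datalogo Programs}\label{sec:linear}

A linear program grounds to $\bm f(\bm x)=A\bm x+\bm b$, and then
$\bm f^{q}(\bm 0)=A^{(q-1)}\bm b$. So Theorem~\ref{thm:linear} follows from the case $m=N$ of
the following statement.

\begin{proposition}\label{prop:matrix}
Let $A$ be an $n\times n$ matrix over $S$, and let $N=(2p+1)n$. Then $A^m\abs A^{(N-1)}$ for
all $m\ge N$.
\end{proposition}

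\subsection{Preliminary Definitions}

Consider the complete directed graph on $\{1,\dots,n\}$, with self-loops. The yield $Z(W)$ of
a walk $W$ is the product of the entries $A_{vw}$ over its edges $(v,w)$. Fix vertices $s$
and $t$, and let $F=(A^{(N-1)})_{st}$. This is the total yield of the $s$--$t$ walks with
fewer than $N$ edges. Call an $s$--$t$ walk \emph{bad} if it has at least $N$ edges and $F$
does not absorb its yield. It suffices to show that there is no bad walk.

A \emph{piece} is a simple cycle, taken without a starting point, or a simple $s$--$t$ path,
which is a single vertex if $s=t$. A multiset of pieces is \emph{connected} if their union is
connected as an undirected graph. A \emph{decomposition} is a connected multiset of pieces
with exactly one path.

Cutting simple cycles out of an $s$--$t$ walk until none is left gives a decomposition with
the same multiset of edges. Conversely, we can traverse a decomposition by an $s$--$t$ walk:
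start with the path, and splice in the cycles one at a time at shared vertices. In the same
way, a connected multiset of cycles can be traversed by a closed walk. By commutativity,
whether a walk is bad depends only on its multiset of edges, so we may speak of \emph{bad
decompositions}. We write $+$ for the sum of multisets.

\subsection{A Minimal Counterexample}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $D_0+D_1+\dots+D_k$ be a bad decomposition with $k>p$, in which every $D_i$ is connected.
Suppose that $D_0$ contains the path and has a piece through a vertex $v$, and that each of
$D_1,\dots,D_k$ has exactly one piece through $v$, counting multiplicity. Then
$D_0+D_{i_1}+\dots+D_{i_j}$ is a bad decomposition for some $0\le j\le p$ and some
$i_1,\dots,i_j\in\{1,\dots,k\}$, not necessarily distinct.
\end{lemma}

\begin{proof}
Traverse $D_0$ by a walk $\alpha\beta$, where $\alpha$ ends at $v$. For $i\ge1$, traverse
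$D_i$ by a closed walk $u_i$ that meets $v$ only at its two ends. Let $U$ be the set of
distinct walks among $u_1,\dots,u_k$, and let $\sigma=\sum_{u\in U}Z(u)$.

Consider the walks $\alpha w\beta$, where $w$ is a word of length at most $p$ over $U$.
Different words give different walks, because cutting $w$ at its visits to $v$ recovers the
word. The total yield of these walks is $G=Z(\alpha\beta)\,\sigma^{(p)}$, and
$Z(\alpha u_1\cdots u_k\beta)\abs G$ by Lemma~\ref{lem:absorb}(c).

Suppose that none of the walks $\alpha w\beta$ is bad. Those with fewer than $N$ edges
contribute distinct terms of $F$, and the others have a total yield $G'$ that $F$ absorbs.
Hence $G\le F+G'=F$. Lemma~\ref{lem:absorb}(b) then gives
$Z(\alpha u_1\cdots u_k\beta)\abs F$, although this walk is bad. So some $\alpha w\beta$ is
bad, and it traverses a decomposition of the required form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
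Suppose that bad decompositions exist. Choose one, $D$, with the fewest distinct pieces, and
subject to that with the fewest pieces. A cycle has as many vertices as edges, and the path
has one more. The vertex counts of the pieces therefore add up to more than $(2p+1)n$, so some
vertex $v$ lies on at least $2p+2$ pieces, counting multiplicity.

\smallskip\noindent\textbf{First Case:} \emph{$v$ lies on at least $p+2$ distinct pieces.}
Start a separate group with each copy of each piece through $v$. Add the remaining pieces one
at a time, each to a group with which it shares a vertex. This is possible because $D$ is
connected. Let $D_0$ be the group containing the path, and let $D_1,\dots,D_k$ be the others,
so that $k>p$. Lemma~\ref{lem:exchange} gives a bad decomposition that uses only pieces of
$D$ and has at most $p+1$ pieces through $v$. It has fewer distinct pieces than $D$, a
contradiction.

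\smallskip\noindent\textbf{Second Case:} \emph{$v$ lies on at most $p+1$ distinct pieces.}
Then we can remove $p+1$ cycles through $v$ from $D$ while keeping a copy of every piece. Let
each of $D_1,\dots,D_{p+1}$ consist of one removed cycle. The remainder $D_0$ has the same
union as $D$, so it is connected and passes through $v$. Lemma~\ref{lem:exchange} gives a bad
decomposition with the same distinct pieces as $D$ and fewer pieces in total, again a
contradiction.
\end{proof}

\section{Upper Bounds for General Datalogo Programs}\label{sec:general}

We prove Theorem~\ref{thm:general} for all systems over $S$, by induction on the number $n$
of variables. Lemma~\ref{lem:tall} extracts from a derivation tree a subsystem with
nonrecursive variables. Lemma~\ref{lem:components} shows that this subsystem converges early,
and Lemma~\ref{lem:newton} compares the remaining iterations with a linear system.

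\subsection{Tallest Trees}

A \emph{rearrangement} of a derivation tree $T$ is a derivation tree with the same root label
and the same multiset of rules. There are finitely many, and all have yield $Z(T)$. We call
$T$ \emph{tallest} if none of them has greater height.

\begin{lemma}[Tallest Tree]\label{lem:tall}
Let $P$ be a longest root-to-leaf path in a tallest tree $T$, and let $\bm g$ be the
subsystem formed by the rules at the nodes outside $P$. Then no label on $P$ is recursive in
$\bm g$.
\end{lemma}

\begin{proof}
Call the nodes outside $P$ \emph{side nodes}. Descendants of side nodes are side nodes. Fix a
label $v$ on $P$. We first show:
\begin{itemize}
\item[$(*)$] If a side node $z$ has a proper descendant $y$ with the same label, then no node
on the path from $z$ to $y$, ends included, is labeled $v$.
\end{itemize}
Suppose that a node $x$ on this path is labeled $v$. We perform the wedge push
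of~\cite{Frisk}. Cutting at $x$ and at $y$ writes the subtree at $z$ as $\alpha[\beta[T_y]]$.
Here $T_y$ is the subtree at $y$, brackets denote substitution, and $\alpha$ and $\beta$ are
trees with one hole, at $x$ and at $y$ respectively; one of the two may be empty. Replace the
subtree at $z$ by $T_y$. Then take the subtree $T'$ at a node of $P$ labeled $v$, and replace
it by $\beta[\alpha[T']]$. Labels agree at every joint, so the result is a rearrangement of
$T$. In it $P$ has become longer, a contradiction. This proves $(*)$.

A \emph{swap} exchanges two disjoint subtrees whose roots are side nodes with the same label.
It changes neither $P$ nor $\bm g$. The result is again a tallest tree with longest path $P$,
so $(*)$ remains true after any number of swaps.

Now suppose that $v=w_0\to w_1\to\dots\to w_k=v$ is a cycle in the dependency graph of
$\bm g$. We claim, for $i=1,\dots,k$, that after suitable swaps some side node $x$ labeled $v$
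has a proper descendant $y$ labeled $w_i$. For $i=1$ this holds by the definition of $\bm g$.
Given $x$ and $y$ for some $i<k$, choose a side node $z$ labeled $w_i$ with a child labeled
$w_{i+1}$. By $(*)$, the node $z$ is not a proper ancestor of $x$. So either $z$ already lies
in the subtree at $x$, or the subtrees at $x$ and $z$ are disjoint and swapping the subtrees at
$y$ and $z$ puts it there. In both cases the child of $z$ proves the claim for $i+1$. The
claim for $i=k$ contradicts $(*)$.
\end{proof}

\subsection{Subsystems}

The next lemma is the usual evaluation of a system one strongly connected component at a
time.

\begin{lemma}[Early Convergence]\label{lem:components}
Assume that every system with $n'<n$ variables converges in $(2p+2)n'$ iterations. Let $\bm g$
be a system with $n$ variables, and let $K$ be a nonempty set of variables that are not
recursive in $\bm g$. Then $\bm g$ converges in $h=(2p+2)(n-|K|)+|K|$ iterations.
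\end{lemma}

\begin{proof}
Order the strongly connected components of the dependency graph so that edges between
components point to earlier ones. Each variable of $K$ forms a component $C$ by itself; for
these put $h_C=1$. For the other components put $h_C=(2p+2)|C|$. The numbers $h_C$ add up to
$h$. It suffices to show that if the components before $C$ are constant from iteration $q$ on,
then $C$ is constant from iteration $q+h_C$ on.

Substitute the final values of the earlier components into the polynomials of $C$. The
resulting system $\bm g_C$ is constant if $C\subseteq K$, and has fewer than $n$ variables
otherwise. So it reaches a fixpoint $\bm y^*$ from $\bm 0$ in $h_C$ iterations. Let $\bm y_i$
be the restriction of $\bm g^i(\bm 0)$ to $C$. As the iterates increase,
$\bm y_{i+1}\le\bm g_C(\bm y_i)$ for all $i$, with equality for $i\ge q$. The inequality gives
$\bm y_i\le\bm y^*$ for all $i$. The equality gives
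$\bm y_i\ge\bm g_C^{\,i-q}(\bm 0)=\bm y^*$ for $i\ge q+h_C$. Now apply
Lemma~\ref{lem:absorb}(a).
\end{proof}

The \emph{Jacobian} of $\bm f$ at $\bm a\in S^n$ is the matrix $J$ of formal partial
derivatives. That is, $J_{vw}$ is the sum of $c\prod_{j\ne i}a_{w_j}$ over all rules
$c\,x_{w_1}\cdots x_{w_d}$ with head $v$ and all positions $i$ with $w_i=w$.

\begin{lemma}[Linearization]\label{lem:newton}
Write $\bm f=\bm g+\bm r$, where $\bm g$ is a subsystem and $\bm r$ consists of the remaining
rules. Suppose that $\bm g$ converges to $\bm a$ in $h$ iterations. Let $\bm b=\bm r(\bm a)$,
and let $J$ be the Jacobian of $\bm f$ at $\bm a$. Then
$\bm f^{h+j+1}(\bm 0)\ge\bm a+J^{(j)}\bm b$ for all $j\ge0$.
\end{lemma}

\begin{proof}
We have $\bm f^h(\bm 0)\ge\bm g^h(\bm 0)=\bm a$ and $\bm f(\bm a)=\bm a+\bm b$, which gives the
case $j=0$. Expanding $\bm f(\bm a+\bm y)$ and dropping the terms of degree at least two in
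$\bm y$ shows that $\bm f(\bm a+\bm y)\ge\bm a+\bm b+J\bm y$. Taking $\bm y=J^{(j)}\bm b$ gives
the step from $j$ to $j+1$.
\end{proof}

\subsection{Application of the Linear Bound}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The case $n=0$ is trivial. Let $n\ge1$, assume the bound for systems with fewer variables, and
put $H=(2p+2)n$. By~\eqref{eq:trees}, it suffices to show that $Z(T)\abs\bm f^H(\bm 0)_s$ for
every derivation tree $T$ with root label $s$ and height greater than $H$. Passing to a
tallest rearrangement keeps the yield and does not lower the height, so we may assume that $T$
is tallest.

Let $z_0,\dots,z_L$ be a longest root-to-leaf path, so that $L\ge H$. Let $v_i$ be the label
of $z_i$, and put
\[
  K=\{v_0,\dots,v_L\},\qquad N=(2p+1)|K|.
\]
Let $\bm g$ consist of the rules at the nodes outside this path. By Lemmas~\ref{lem:tall}
and~\ref{lem:components}, $\bm g$ converges in $h=H-N$ iterations. Define $\bm a$, $\bm b$ and
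$J$ as in Lemma~\ref{lem:newton}. Applying~\eqref{eq:trees} to $\bm g$ shows that a tree with
root label $w$ that uses only rules of $\bm g$ has yield at most $a_w$, whatever its height.

By Lemma~\ref{lem:tall}, a run of consecutive nodes of the path whose rules all belong to
$\bm g$ cannot repeat a label, so it has at most $|K|$ nodes. Hence there is a last node $z_m$
whose rule is not in $\bm g$, and
\[
  m\;\ge\;L-|K|\;\ge\;(2p+2)n-|K|\;\ge\;N.
\]

We now factor $Z(T)$ along $z_0,\dots,z_m$. All other nodes carry rules of $\bm g$. For $i<m$,
the coefficient at $z_i$, times the yields of the subtrees at its children other than
$z_{i+1}$, is therefore at most $J_{v_iv_{i+1}}$. Likewise, the subtree at $z_m$ has yield at
most $b_{v_m}$, because the rule at $z_m$ belongs to $\bm r$. Let $A$ be the $K\times K$
submatrix of $J$, and let $\bm b_K$ be the restriction of $\bm b$ to $K$. Then
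\[
  Z(T)\;\le\;J_{v_0v_1}\cdots J_{v_{m-1}v_m}\,b_{v_m}\;\le\;(A^m\bm b_K)_s .
\]
Since $m\ge N$, Proposition~\ref{prop:matrix} for $A$ and Lemma~\ref{lem:newton} with $j=N-1$
give
\[
  (A^m\bm b_K)_s\;\abs\;(A^{(N-1)}\bm b_K)_s\;\le\;(J^{(N-1)}\bm b)_s
  \;\le\;\bm f^{h+N}(\bm 0)_s\;=\;\bm f^{H}(\bm 0)_s .
\]
By Lemma~\ref{lem:absorb}(b), $Z(T)\abs\bm f^H(\bm 0)_s$.
\end{proof}

\section{Conclusion}

The proof splits the cost of $2p+2$ iterations per variable into three parts: $p+1$ for the
distinct pieces through a vertex, $p$ for their repeated copies, and $1$ for evaluating the
variable in a subsystem where it is no longer recursive. Frisk et al.~\cite{Frisk} suggest
that the true cost may be $p+1$ per variable. We do not settle this; along the present lines,
it would require the three parts to share one budget.

\end{document}
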